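\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Grp}{\operatorname{Grp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\limdir}{\varinjlim\nolimits}
\newcommand{\liminv}{\varprojlim\nolimits}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{IThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{IDef}[IThm]{Definition}
\newtheorem{IProb}[IThm]{Problem}

\title{Pseudo-projectivity and Acyclicity on Arbitrary Posets}
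\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The homology and cohomology of a homotopy colimit are computed from higher limits, and so one looks for local conditions on a functor that make these vanish. A functor $F$ is \emph{$\limdir$-acyclic} if $\limdir_nF=0$ for all $n\geq1$, and \emph{$\liminv$-acyclic} if $\liminv^nF=0$ for all $n\geq 1$. D\'{\i}az Ramos proved that every pseudo-projective functor on a bounded below graded poset is $\limdir$-acyclic (\cite[Theorem 7]{D1}, \cite[Theorem B]{D2}), together with the dual statement \cite[Theorem 14]{D1}. In the form given to them by Carri\'on Santiago and D\'{\i}az Ramos \cite{CD}, the two conditions make sense on any poset $\P$. Write $\dn i=\{j\mid j\leq i\}$ and $\up i=\{j\mid j\geq i\}$.

\begin{IDef}\label{def:pp}
For $F:\P\to\Ab$ put $\im_F(j)=\sum_{k<j}\im F(k\leq j)$. The functor $F$ is \emph{pseudo-projective} if, whenever $J\subseteq\dn i$ is finite and elements $x_j\in F(j)$ satisfy
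$$\sum_{j\in J}F(j\leq i)(x_j)=0,$$
we have $x_j\in\im_F(j)$ for each maximal element $j$ of $J$.

For $F:\P^{op}\to\Ab$ put $\Ker_F(j)=\bigcap_{k<j}\Ker F(k\leq j)$. The functor $F$ is \emph{pseudo-injective} if, for each antichain $J\subseteq\dn i$ and elements $x_j\in\Ker_F(j)$, some $x\in F(i)$ maps to $x_j$ for all $j\in J$.
\end{IDef}

Both acyclicity theorems are extended in \cite[Theorems B and B*]{CD} to the posets that admit a strictly increasing map to $\NN$; see also \cite{KL} for finite posets. Under the descending chain condition (DCC), pseudo-projectivity is shown in \cite[Theorem A]{CD} to be equivalent to the injectivity of the maps $\limdir_{j<i}F(j)\to F(i)$. The dual equivalence is left open in \cite[Section 5]{CD}. Here we determine the whole range of validity of the two theorems.

\begin{IProb}
On which posets is every pseudo-projective functor $\limdir$-acyclic? On which posets is every pseudo-injective functor $\liminv$-acyclic?
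\end{IProb}

\begin{IThm}\label{I:dir}
Every pseudo-projective functor $\P\to\Ab$ is $\limdir$-acyclic if and only if
\begin{itemize}
\item[\rm(D)] for each $x\in\P$, either $\dn x$ satisfies DCC or $\up x$ is directed.
\end{itemize}
More generally, let $N$ be the set of all $x$ for which $\dn x$ fails DCC. For each $n\geq1$, $\limdir_n$ vanishes on all pseudo-projective functors on $\P$ if and only if it vanishes on all functors on $N$.
\end{IThm}

The functors that occur in the topological application of \cite{D1} are \emph{monic}, that is, they send all arrows to monomorphisms. For these the range is larger. It is governed by descending sequences of finite sets, and sequences of single elements do not suffice to describe it (Example \ref{ex:cantor}).

\begin{IDef}\label{def:roof}
A \emph{descending sequence} is a sequence $J_0,J_1,\dots$ of non-empty finite subsets of $\P$ in which each element of $J_{n+1}$ lies strictly below some element of $J_n$. Its \emph{roof} is the set of all $p\in\P$ such that $J_n\subseteq\dn p$ for some $n$.
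\end{IDef}

\begin{IThm}\label{I:mon}
Every monic pseudo-projective functor $\P\to\Ab$ is $\limdir$-acyclic if and only if
\begin{itemize}
\item[\rm(M)] every non-empty roof is connected, and every union $U$ of roofs has $H_n(|U|;\Z)=0$ for all $n\geq1$.
\end{itemize}
\end{IThm}

The answer for inverse limits is not the dual of Theorem \ref{I:dir}. Let the \emph{height} $h(S)$ of a subset $S\subseteq\P$ be the supremum of the cardinalities of its finite chains.

\begin{IThm}\label{I:inv}
Every pseudo-injective functor $\P^{op}\to\Ab$ is $\liminv$-acyclic if and only if
\begin{itemize}
\item[\rm(I)] there are a cofinal subset $S\subseteq\P$ and a function $\nu:S\to\NN$ such that
$$h(\dn s\cap\dn t)\leq\max\{\nu(s),\nu(t)\}\quad\text{for all $s\neq t$ in $S$.}$$
\end{itemize}
\end{IThm}

In particular DCC is not enough here, and the question of \cite{CD} has a negative answer (Corollary \ref{cor:question}). When (I) fails, we determine up to one unit the largest degree in which a pseudo-injective functor can have a non-zero higher limit. Both remaining values occur, and we give no criterion to decide between them.

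The motivation in \cite{D1} was J.H.C. Whitehead's theorem on pushouts of classifying spaces. For a diagram of groups $G$ with monic limit cone, the homology of the fiber of $\hocolim BG\to B\limdir G$ is expressed there through the higher limits of an auxiliary functor $H$. The introduction of \cite{D1} proposes to rewrite the pseudo-projectivity of $H$ as a condition on $G$, and so to extend Whitehead's theorem. A sufficient condition is given in \cite[Section 4]{CD}. We show that the following one is necessary and sufficient.

\begin{IDef}\label{def:grp}
For $G:\P\to\Grp$ let $\im_G(j)\leq G(j)$ be generated by the images of the groups $G(k)$ with $k<j$. The functor $G$ is \emph{pseudo-projective} if, for each finite antichain $J\subseteq\dn i$, the kernel of the map from the free product $\ast_{j\in J}G(j)$ to $G(i)$ is the normal closure of a subset of $\ast_{j\in J}\im_G(j)$.
\end{IDef}

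Let $\hocolim_*$ be the pointed homotopy colimit. It is equivalent to $\hocolim$ when $|\P|$ is contractible.

\begin{IThm}\label{I:grp}
The map $\hocolim_*BG\to B\limdir G$ is a weak equivalence
\begin{enumerate}
\item for all pseudo-projective $G:\P\to\Grp$ if and only if $\P$ satisfies {\rm(D)};
\item for all pseudo-projective $G:\P\to\Grp$ with monic limit cone if and only if $\P$ satisfies {\rm(M)}.
\end{enumerate}
\end{IThm}

The sections are organized as follows.
\begin{itemize}
\item Section \ref{s:prel} fixes notation.
\item Section \ref{s:dir} treats direct limits. Theorem \ref{I:dir} is Theorem \ref{thm:dir}, and Theorem \ref{I:mon} is Theorem \ref{thm:mon}.
\item Section \ref{s:inv} treats inverse limits. Theorem \ref{I:inv} is Theorem \ref{thm:inv}, and the bound on degrees is Proposition \ref{prop:cd}.
\item Section \ref{s:grp} treats diagrams of groups. Proposition \ref{prop:H} compares $G$ with $H$, and Theorem \ref{I:grp} consists of Theorems \ref{thm:grp} and \ref{thm:grpmon}.
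\end{itemize}

\section{Notation and Preliminaries}\label{s:prel}

\subsection{Posets}
Throughout, $\P$ is an arbitrary poset. For $S\subseteq\P$ put $\dn S=\bigcup_{s\in S}\dn s$. We call $S$ a \emph{down-set} if $S=\dn S$, and define \emph{up-sets} dually. We write $\P_{<j}=\dn j\setminus\{j\}$. The order complex of $S$ is $|S|$, and $S$ is \emph{connected} if $|S|$ is. A non-empty set is \emph{directed} if any two of its elements have an upper bound in it, and $S$ is \emph{cofinal} if $\dn S=\P$. The height of an element is $h(x)=h(\dn x)$. Note that $h(S\cup T)\leq h(S)+h(T)$.

\subsection{Derived functors of direct and inverse limit}
For $F:\P\to\Ab$ and $S\subseteq\P$ we write $H_n(S;F)=\limdir_n(F|_S)$. For $F:\P^{op}\to\Ab$ we write $H^n(S;F)=\liminv^n(F|_S)$. These groups are computed by the usual complexes \cite[XI.6, XII.5]{BK}
$$C_n(S;F)=\bigoplus_{p_0<\dots<p_n\text{ in }S}F(p_0),\qquad C^n(S;F)=\prod_{p_0<\dots<p_n\text{ in }S}F(p_0),$$
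which also define relative groups. \emph{Acyclic} means $\limdir$-acyclic or $\liminv$-acyclic according to the variance. Homology commutes with direct sums and directed colimits of functors, and with directed unions of subposets. Cohomology commutes with products. Every functor is acyclic on $\dn i$, with limit $F(i)$, and every covariant functor is acyclic on a directed set.

If $F$ vanishes outside an up-set $U$, its complexes on $\P$ and on $U$ coincide. For an abelian group $M$, let $M_U$ be the covariant functor that is constant with value $M$ on $U$ and zero elsewhere. Then $H_n(S;M_U)=H_n(|S\cap U|;M)$. In particular, for a down-set $D$,
\begin{equation}\label{eq:rep}
M_{\up j}\text{ is acyclic on $D$, and }H_0(D;M_{\up j})=\begin{cases}M&\text{if }j\in D,\\0&\text{if }j\notin D.\end{cases}
\end{equation}
The same holds in cohomology for the contravariant functor $M^{\up j}$ with the same values. Every covariant functor is a quotient of a direct sum of functors $\Z_{\up j}$, and every contravariant functor embeds in a product of functors $M^{\up j}$.

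Let $F$ be covariant. If $j$ is maximal in a down-set $D$, there is a homomorphism
$$\rho_j:H_0(D;F)\to F(j)/\im_F(j)$$
that is the projection on $F(j)$ and zero on the other values of $F$. Pseudo-projectivity need only be tested on antichains, since moving a term from $k$ to $j>k$ changes $x_j$ by an element of $\im_F(j)$. We call $F$ \emph{radical} if $\im_F(j)=F(j)$ for all $j$. Radical functors are pseudo-projective, and sums and quotients of radical functors are radical.

\section{Higher direct limits}\label{s:dir}

Let $W$ be the down-set of all $x$ such that $\dn x$ satisfies DCC, and let $N=\P\setminus W$. The poset $W$ satisfies DCC, so it has a strictly increasing ordinal-valued \emph{rank} function.

\subsection{Pseudo-projectivity}
We begin with $W$. The first lemma uses the rewriting argument behind \cite[Theorem A]{CD}, and the second is the standard induction over a direct category.

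\begin{Lem}\label{lem:inj}
Let $F$ be pseudo-projective and let $D\subseteq W\cap\dn i$ be a down-set. Then $H_0(D;F)\to F(i)$ is injective.
\end{Lem}
\begin{proof}
Suppose that $\xi\neq0$ lies in the kernel. Write $\xi=\sum_{j\in J}[x_j]$ with $J\subseteq D$ finite and $x_j\in F(j)$, in such a way that the largest rank in $J$ is as small as possible. Moving terms to maximal elements of $J$, we may assume that $J$ is an antichain. Then $x_j\in\im_F(j)$ for all $j\in J$. Hence $\xi$ can be written using only objects strictly below members of $J$, a contradiction.
\end{proof}

\begin{Rmk}
The definition in \cite[Section 3.1]{D1} tests only the sets $J$ that lie in a single degree. On a bounded below graded poset it agrees with Definition \ref{def:pp}. Indeed, take the degree as rank in the proof above, and push all terms of the relation, inside $\dn i$, up to the largest degree $d$ occurring in $J$. The terms of degree $d$ change only by elements of $\im_F$. So they lie in $\im_F$, and $\xi$ can be written in degrees below $d$. Thus the lemma holds under the original definition. Its conclusion for $D=\dn J$, followed by $\rho_j$, gives Definition \ref{def:pp}.
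\end{Rmk}

\begin{Lem}\label{lem:W}
A pseudo-projective functor $F$ is acyclic on every down-set $D\subseteq W$.
\end{Lem}
\begin{proof}
Let $D_\alpha$ consist of the elements of $D$ of rank less than $\alpha$. The complex $C_*(D_{\alpha+1},D_\alpha;F)$ is the direct sum of the complexes $C_*(\dn j,\P_{<j};F)$ for $j\in D$ of rank $\alpha$. By transfinite induction, $F$ is therefore acyclic on $D$ provided that
\begin{equation}\label{eq:cell}
H_n(\dn j,\P_{<j};F)=0\qquad(n\geq1)
\end{equation}
for all $j\in D$. We prove \eqref{eq:cell} for $j\in W$ by induction on the rank. By the induction hypothesis and the previous observation, $F$ is acyclic on $\P_{<j}$. The exact sequence of the pair now gives \eqref{eq:cell} for $n\geq2$, and together with Lemma \ref{lem:inj} it gives the case $n=1$.
\end{proof}

\subsection{Computing higher limits}
The next two propositions compare pseudo-projective functors on $\P$ with arbitrary functors on $N$.

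\begin{Prop}\label{prop:red}
Let $F$ be pseudo-projective, and let $F'(x)\subseteq F(x)$ be the sum of the images of the groups $F(w)$ with $w\in W\cap\dn x$. Then $F'$ is acyclic. Consequently $H_n(\P;F)\to H_n(N;F/F')$ is injective for $n=1$ and bijective for $n\geq2$.
\end{Prop}
\begin{proof}
Resolve $F|_W$ by direct sums of functors $\Z_{\up w}|_W$ with $w\in W$. By the Yoneda lemma, this resolution is the restriction to $W$ of a complex $L_*$ of direct sums of the functors $\Z_{\up w}$ on $\P$. By \eqref{eq:rep} we have $L_*(x)=H_0(W\cap\dn x;L_*)$, and the homology of this complex is $H_*(W\cap\dn x;F)$. By Lemmas \ref{lem:inj} and \ref{lem:W}, this homology is $F'(x)$, concentrated in degree $0$. So $L_*$ is an acyclic resolution of $F'$ on $\P$. Since $H_0(\P;L_*)=H_0(W;L_*)$, we get $H_n(\P;F')=H_n(W;F)=0$ for $n\geq1$. Finally, $F/F'$ vanishes outside the up-set $N$, and the long exact sequence gives the last assertion.
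\end{proof}

Each $x\in N$ is the first term of a sequence $x=x_0>x_1>\cdots$, which lies in $N$. Fix one and put $U_x=\bigcup_k\up x_k$. The functor $\Z_{U_x}$ is radical. Both $|\up x|$ and $|U_x|$ are contractible, so the inclusion $\Z_{\up x}\subseteq\Z_{U_x}$ induces an isomorphism on $H_*(\P;-)$.

\begin{Prop}\label{prop:real}
For every $E:N\to\Ab$ there is a radical functor $F:\P\to\Ab$ with $H_n(\P;F)\cong H_n(N;E)$ for all $n\geq0$.
\end{Prop}
\begin{proof}
Extend $E$ by zero to $\P$ and write $E=L/K$, where $L$ is a direct sum of functors $\Z_{\up x}$ with $x\in N$. Let $L'\supseteq L$ be the corresponding sum of functors $\Z_{U_x}$. Then $F=L'/K$ is radical and contains $E$. The quotient $F/E=L'/L$ has zero homology in all degrees.
\end{proof}

\begin{Thm}\label{thm:dir}
For each $n\geq1$, $\limdir_n$ vanishes on all pseudo-projective functors on $\P$ if and only if it vanishes on all functors on $N$. Moreover, the following are equivalent:
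\begin{enumerate}
\item every pseudo-projective functor on $\P$ is acyclic;
\item every pseudo-projective functor $F$ on $\P$ has $\limdir_1F=0$;
\item $\P$ satisfies {\rm(D)}.
\end{enumerate}
\end{Thm}
\begin{proof}
The first assertion follows from Propositions \ref{prop:red} and \ref{prop:real}, and (1) clearly implies (2).

Assume (3). If $x,y\leq u$ and $y,z\leq v$ in $N$, then $u$ and $v$ have an upper bound in the directed set $\up y$. So having a common upper bound is an equivalence relation on $N$, and the components of $N$ are directed. Hence all functors on $N$ are acyclic, which gives (1).

If (3) fails, there are $x\in N$ and $y,z\geq x$ with $\up y\cap\up z=\emptyset$. Then
$$H_1(N;\Z_{\up x}/\Z_{\up y\cup\up z})=\Ker(\Z^2\to\Z)\neq0,$$
so (2) fails.
\end{proof}

\begin{Ex}\label{ex:tail}
DCC posets and directed posets satisfy (D). The graded poset obtained by placing an opposite telescope $x_0>x_1>\cdots$ below two incomparable elements $y,z$ does not. The functor that is constant with value $\Z$ on the telescope and zero at $y$ and $z$ is pseudo-projective and has $\limdir_1=\Z$.
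\end{Ex}

\subsection{Monic functors}\label{ss:mon}
We first construct the functors that detect condition (M). Let $J_*$ be a descending sequence with non-empty roof $V$, which is an up-set. Choose maps $\varphi:J_{n+1}\to J_n$ with $k<\varphi(k)$. We may assume that they are surjective. To see this, replace $J_n$ by the eventual value $J'_n$ of the decreasing sets $\varphi^m(J_{n+m})$. The roof does not change, because $J'_n\subseteq J_n$ and $J_{n+m}\subseteq\dn J_n'$ for large $m$.

Denote by $e_j$ the generator of $\Z_{\up j}$, and define
$$A=\limdir_{n\in\NN}\ \bigoplus_{j\in J_n}\Z_{\up j},\qquad\text{with transition maps }e_j\mapsto\sum_{\varphi(k)=j}e_k.$$
The functor $A$ is radical and acyclic. It is a subfunctor of the constant functor with value $\Lambda=H_0(\P;A)$, the union of the groups $\Z^{J_n}$. The element $u=\sum_{j\in J_n}e_j$ of $\Lambda$ does not depend on $n$. As the transition maps are injective, $A(p)\cap\Z u$ is $\Z u$ for $p\in V$ and is zero otherwise. So $u$ defines an embedding $\Z_V\to A$, and $A/\Z_V$ embeds in the constant functor $\Lambda/\Z u$.

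Now take a family of descending sequences $J^\alpha_*$ with non-empty roofs $V_\alpha$ and functors $A_\alpha$, and let $U=\bigcup_\alpha V_\alpha$. Put $T_\alpha=A_\alpha/\Z_{V_\alpha}$, and let $T$ be the pushout of
\begin{equation}\label{eq:push}
\bigoplus_\alpha A_\alpha\longleftarrow\bigoplus_\alpha\Z_{V_\alpha}\longrightarrow\Z_U.
\end{equation}

\begin{Lem}\label{lem:test}
The functors $T_\alpha$ and $T$ are monic and radical. If $T_\alpha$ is acyclic, then $V_\alpha$ is connected. If $T$ and all the $T_\alpha$ are acyclic, then $H_n(|U|;\Z)=0$ for $n\geq1$.
\end{Lem}
\begin{proof}
The functor $T_\alpha$ is a quotient of a radical functor and a subfunctor of a constant one. If it is acyclic, then $H_0(|V_\alpha|;\Z)\to H_0(\P;A_\alpha)$ is injective. This map sends every component to $u$, so there is only one component.

The right-hand map in \eqref{eq:push} is surjective, so $T$ is a quotient of $\bigoplus A_\alpha$ and is radical. The exact sequence $0\to\Z_U\to T\to\bigoplus T_\alpha\to0$ shows that $T$ is monic and gives the last assertion.
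\end{proof}

In the opposite direction we start with a special case. A \emph{section} of $F$ over $U$ is a compatible family $s(q)\in F(q)$, $q\in U$. The gluing of sections below is related to Chen's amalgamation criterion for diagrams of injections \cite{Ch}.

\begin{Lem}\label{lem:rad}
If $\P$ satisfies {\rm(M)}, then every monic radical functor $F$ with divisible values is acyclic.
\end{Lem}
\begin{proof}
By Zorn's lemma there is a maximal acyclic subfunctor of $F$ with monic quotient, and this quotient is again radical with divisible values. It is thus enough to show that, if $F\neq0$, there is a non-zero acyclic $E\subseteq F$ with $F/E$ monic.

\textbf{Step 1:} \emph{Each non-zero $v\in F(p)$ extends to a section over a roof containing $p$.} Put $J_0=\{p\}$ and $x^0_p=v$. Given $x^n_j\in F(j)$ for $j\in J_n$, write each $x_j^n$ as a sum of images of elements at objects strictly below $j$. Add up the elements at each object and discard the zero sums. This yields a finite set $J_{n+1}$ and elements $x^{n+1}_k\in F(k)$. Their images in $F(p)$ add up to $v$, so $J_{n+1}\neq\emptyset$. For $q$ in the roof of $J_*$, the element $\sum_{j\in J_n}F(j\leq q)(x^n_j)$ is the same for all $n$ with $J_n\subseteq\dn q$. These elements form the required section.

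\textbf{Step 2:} If some value of $F$ has torsion, choose $v\in F(p)$ of prime order $\ell$ and put $\Bbbk=\Z/\ell$. Otherwise all values are $\Q$-vector spaces; choose any non-zero $v\in F(p)$ and put $\Bbbk=\Q$. By Step 1, (M) and Zorn's lemma, there is a maximal pair $(U,s)$ in which $U\ni p$ is a connected union of roofs and $s$ is a section over $U$ with $s(p)=v$.

We claim that if $q\leq r$, $r\in U$, and some $w\in F(q)$ maps to $s(r)$, then $q\in U$. Since $F$ is monic and $U$ is connected, every value of $s$ has the same order as $v$. In particular $w\neq0$. Extend $w$ to a section $t$ over a roof $V\ni q$. Both $U$ and $V$ are connected up-sets and $H_1(|U\cup V|;\Z)=0$, so $U\cap V$ is connected by the Mayer--Vietoris sequence. The sections $s$ and $t$ agree at $r$, and hence on all of $U\cap V$ because $F$ is monic. They glue to a section over $U\cup V$, and maximality gives $q\in U$.

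\textbf{Step 3:} Let $E(q)=\Bbbk s(q)$ for $q\in U$ and $E(q)=0$ otherwise. Then $E\cong\Bbbk_U$ is acyclic by (M) and the universal coefficient theorem. Suppose that $w\in F(q)$ maps into $E(r)$, where $q\leq r$. If its image is zero, then $w=0$. Otherwise the image is $\lambda s(r)$ with $0\neq\lambda\in\Bbbk$, and a multiple of $w$ maps to $s(r)$. So $q\in U$ by Step 2, and $w=\lambda s(q)$ since $F$ is monic. Thus $F/E$ is monic.
\end{proof}

\begin{Thm}\label{thm:mon}
Every monic pseudo-projective functor on $\P$ is acyclic if and only if $\P$ satisfies {\rm(M)}.
\end{Thm}
\begin{proof}
Condition (M) is necessary by Lemma \ref{lem:test}. Assume (M), and let $F$ be monic and pseudo-projective.

\textbf{Step 1:} \emph{We may assume that $F$ has divisible values.} Write $F=B/K$, with $B$ a direct sum of functors $\Z_{\up j}$, and put $\widetilde F=(B\otimes\Q)/K$. There is an exact sequence
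$$0\to F\to\widetilde F\to C\to0,$$
where $C$ is a direct sum of functors $(\Q/\Z)_{\up j}$. Since $C$ is monic and acyclic, $\widetilde F$ is monic, and $F$ is acyclic as soon as $\widetilde F$ is. The values of $\widetilde F$ are divisible, and it remains to see that $\widetilde F$ is pseudo-projective.

Take a finite antichain $J\subseteq\dn i$ and elements $x_j\in\widetilde F(j)$ whose images in $\widetilde F(i)$ add up to zero. Put $D=\dn J$ and $\xi=\sum[x_j]\in H_0(D;\widetilde F)$. By \eqref{eq:rep} the map $H_0(D;C)\to C(i)$ is injective, so $\xi$ maps to zero in $H_0(D;C)$. Hence $\xi=\sum_{j\in J}[y_j]$ with $y_j\in F(j)$. The images of the $y_j$ add up to zero in $F(i)\subseteq\widetilde F(i)$, so $y_j\in\im_F(j)$. Applying $\rho_j$ gives $x_j\in\im_{\widetilde F}(j)$.

\textbf{Step 2:} We imitate Kulikov's construction of basic subgroups \cite[Chapter VI]{Fu}. The group $\im_F(j)$ is divisible, so we can write $F(j)=\im_F(j)\oplus C_j$. The inclusions of the $C_j$ give a map
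$$L=\bigoplus_{j\in\P}(C_j)_{\up j}\longrightarrow F.$$
This map is injective: in a relation between non-zero elements $c_j\in C_j$, a maximal index would have $c_j\in\im_F(j)$. The functor $L$ is acyclic, and $F/L$ is radical with divisible values.

To see that $F/L$ is monic, let $x\leq y$ and $v\in F(x)$, and suppose that
$$F(x\leq y)(v)=\sum_{j\in J}F(j\leq y)(c_j),\qquad 0\neq c_j\in C_j.$$
A maximal element $j$ of $J\setminus\dn x$ would be maximal in $J\cup\{x\}$, giving again $c_j\in\im_F(j)$. So $J\subseteq\dn x$, and $v\in L(x)$ because $F$ is monic. By Lemma \ref{lem:rad} the functor $F/L$ is acyclic, and therefore so is $F$.
\end{proof}

\begin{Ex}
In the poset of Example \ref{ex:tail} the only roof is the whole poset, which is contractible. So (M) holds although (D) fails.
\end{Ex}

\begin{Ex}\label{ex:cantor}
The unions of roofs of sequences of single elements are the up-sets without minimal elements. These are not enough to test (M). Let $\P_0$ consist of the pairs $(n,B)$, where $n\geq1$ and $B$ is a non-empty clopen subset of $\{0,1\}^{\NN}$ of measure at most $2^{-n}$. Put $(n,B)<(m,B')$ if $n>m$ and $B\subseteq B'$. Form $\P$ by adding two incomparable elements $y,z$ above $\P_0$.

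For a non-empty closed null set $Z$, the set $U_Z=\{(n,B)\mid Z\subseteq B\}$ is downward directed, and $U_Z\cap U_{Z'}=U_{Z\cup Z'}$. Every non-empty up-set without minimal elements consists of $y$, $z$ and a union of sets $U_Z$. It is therefore contractible, by the nerve theorem. However, the sets $J_n=\{(n,B)\mid B\text{ a cylinder of length }n\}$, $n\geq 1$, form a descending sequence with the disconnected roof $\{y,z\}$.
\end{Ex}

\section{Higher inverse limits}\label{s:inv}

In this section all functors are contravariant.

\subsection{Pseudo-injectivity}

\begin{Lem}\label{lem:surj}
Let $F$ be pseudo-injective and let $D\subseteq\dn i$ be a down-set of finite height. Then $F(i)\to H^0(D;F)$ is surjective.
\end{Lem}
\begin{proof}
Put $D_d=\{j\in D\mid h(j)\leq d\}$, so that $D_0=\emptyset$ and $D_{h(D)}=D$. Suppose that $y\in H^0(D;F)$ vanishes on $D_{d-1}$. Then $y_j\in\Ker_F(j)$ for all $j\in D_d$. The maximal elements of $D_d$ form an antichain $J$ with $\dn J=D_d$. Choose $x\in F(i)$ mapping to $y_j$ for all $j\in J$. Subtracting the image of $x$ from $y$ leaves an element that vanishes on $D_d$. After $h(D)$ such steps we reach zero.
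\end{proof}

\begin{Rmk}
On a bounded below graded poset the lemma also holds under the definition in \cite[Section 4.1]{D1}, read on the opposite poset. One filters by degree, and in degree $d$ one prescribes $y_j$ for $j\in D$ and $0$ for the other $j\leq i$. Elements $x_j\in\Ker_F(j)$ on an antichain $J$ extend by zero to an element of $H^0(\dn J;F)$. So the two definitions of pseudo-injectivity agree on these posets.
\end{Rmk}

The next statement is a form of Eklof's lemma \cite{Ek}.

\begin{Lem}\label{lem:eklof}
Let $n\geq1$, and let $D$ be the union of a well-ordered chain of down-sets $D_\alpha$ that starts at $\emptyset$ and is continuous at limit ordinals. If $H^n(D_{\alpha+1},D_\alpha;F)=0$ for all $\alpha$, then $H^n(D;F)=0$.
\end{Lem}
\begin{proof}
Given an $n$-cocycle $z$, we build compatible cochains $b_\alpha$ on $D_\alpha$ with $\delta b_\alpha=z|_{D_\alpha}$. At limit ordinals take unions. Given $b_\alpha$, let $b$ be its extension by zero to $D_{\alpha+1}$. Then $z-\delta b$ is a relative cocycle, so it equals $\delta c$ for a relative cochain $c$. Put $b_{\alpha+1}=b+c$.
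\end{proof}

\begin{Lem}\label{lem:fin}
Let $F$ be pseudo-injective, let $D$ be a down-set and let $n\geq1$.
\begin{enumerate}
\item If $D\subseteq\dn i$ and $D$ has finite height, then $H^n(\dn i,D;F)=0$.
\item If every element of $D$ has finite height, then $H^n(D;F)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
With $D_d$ as in Lemma \ref{lem:surj}, the complex $C^*(D_d,D_{d-1};F)$ is the product of the complexes $C^*(\dn j,\P_{<j};F)$ for $j\in D$ of height $d$. By Lemma \ref{lem:eklof}, statement (2) for $D$ follows from (1) for the sets $\P_{<j}$ with $j\in D$. In turn, (1) for $D$ follows from (2) for $D$ and Lemma \ref{lem:surj}. If $h(D)$ is finite then $h(\P_{<j})<h(D)$ for $j\in D$. So induction on $h(D)$ proves (1) for all $n$, and (2) follows.
\end{proof}

For the converse we need a supply of pseudo-injective functors. Given an abelian group $M$, let $\Phi(x)$ be the group of all functions $\dn x\to M$, with restrictions as maps. Let $\Phi_0(x)$ be the subgroup of functions whose support has finite height.

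\begin{Lem}\label{lem:phi}
Every subfunctor $F$ of $\Phi$ containing $\Phi_0$ is pseudo-injective.
\end{Lem}
\begin{proof}
An element of $\Ker_F(j)$ is a function supported on $\{j\}$. A family of such elements, indexed by an antichain $J\subseteq\dn i$, comes from a function on $\dn i$ supported on $J$. This function lies in $\Phi_0(i)$.
\end{proof}

\begin{Thm}\label{thm:inv}
The following are equivalent:
\begin{enumerate}
\item every pseudo-injective functor on $\P$ is acyclic;
\item every pseudo-injective functor $F$ on $\P$ has $\liminv^1F=0$;
\item $\P$ satisfies {\rm(I)}.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (3). Well-order $S=\{s_\alpha\}$ so that $\nu$ is non-decreasing, and put $D_\alpha=\bigcup_{\beta<\alpha}\dn s_\beta$. A non-empty finite chain in $D_\alpha\cap\dn s_\alpha$ lies in $\dn s_\beta\cap\dn s_\alpha$ for some $\beta<\alpha$. So $h(D_\alpha\cap\dn s_\alpha)\leq\nu(s_\alpha)$. Since
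$$C^*(D_{\alpha+1},D_\alpha;F)=C^*(\dn s_\alpha,D_\alpha\cap\dn s_\alpha;F),$$
Lemmas \ref{lem:fin} and \ref{lem:eklof} give (1). Clearly (1) implies (2).

Assume (2). We derive (3) from the vanishing of a single class. Let $M$ be free abelian on $\{e_p\}_{p\in\P}$. Let $T(x)\subseteq M$ consist of the elements with support in $\up x$ and with sum of coefficients $0$. Viewing elements of $M$ as constant functions, put $F(x)=\Phi_0(x)+T(x)$. This functor is pseudo-injective by Lemma \ref{lem:phi}. The formula $z(p<q)=e_q-e_p$ defines a $1$-cocycle of $F$. By (2) there are $g_p\in F(p)$ with
$$g_q|_{\dn p}-g_p=e_q-e_p\qquad(p<q).$$
So the functions $e_p-g_p$ on the sets $\dn p$ are the restrictions of one function $f:\P\to M$. By the definition of $F$, for each $p$ there are a set $B_p$ of finite height and an element $v_p\in M$, with support in $\up p$ and sum of coefficients $1$, such that
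$$f=v_p\quad\text{on }\dn p\setminus B_p.$$

Let $h(p)=\infty$. For $q\geq p$ the set $\dn p$ is not contained in $B_p\cup B_q$, so $v_p=v_q$. An element $m$ of the support of $v_p$ therefore satisfies $m\geq q$ for all $q\geq p$. In particular $p$ lies below a maximal element of $\P$. Hence the set $S$ formed by all elements of finite height and all maximal elements of infinite height is cofinal.

Put $\nu(s)=h(s)$ for elements of the first kind and $\nu(m)=2h(B_m)$ for those of the second. The inequality in (I) is clear if one of the two elements has finite height. If $m\neq m'$ are maximal, then $v_m=e_m\neq e_{m'}=v_{m'}$. Thus $\dn m\cap\dn m'\subseteq B_m\cup B_{m'}$, and the inequality holds in this case too.
\end{proof}

\begin{Ex}
If every element has finite height, as in \cite{D1} and \cite[Theorem B*]{CD}, then (I) holds with $S=\P$ and $\nu=h$. The telescope $0<1<2<\cdots$ with two incomparable elements on top satisfies DCC but not (I).
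\end{Ex}

\begin{Ex}
Take the infinite binary tree, with its root as least element, and a set $X$ of infinite branches. Add one maximal element on top of each branch in $X$. Any two distinct maximal elements have only finitely many common lower bounds. Nevertheless, all pseudo-injective functors are acyclic if and only if $X$ is countable.

Indeed, if the maximal elements are $m_0,m_1,\dots$, take $S=\P$, put $\nu(m_n)=\max_{k<n}h(\dn m_k\cap\dn m_n)$ with $\nu(m_0)=0$, and put $\nu=h$ on the tree. If $X$ is uncountable, any $\nu$ takes some value $k$ on infinitely many maximal elements. Two of the corresponding branches share more than $k$ nodes.
\end{Ex}

\begin{Cor}\label{cor:question}
Let $\P$ satisfy DCC. The maps $F(i)\to H^0(\P_{<i};F)$ are surjective for all $i$ and all pseudo-injective $F$ if and only if every element of $\P$ has finite height.
\end{Cor}
\begin{proof}
The condition is sufficient by Lemma \ref{lem:surj}. If it fails, let $i$ be minimal among the elements of infinite height, and take $F=\Phi_0$ with $M=\Z$. The constant function $1$ defines an element of $H^0(\P_{<i};\Phi_0)$ that does not come from $\Phi_0(i)$.
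\end{proof}

\subsection{Computing higher limits}
Let $\P^\infty$ be the up-set of elements of infinite height, and assume that it is non-empty. Let $d\leq\infty$ be its cohomological dimension, that is, the supremum of the $n$ for which $H^n(\P^\infty;-)\neq0$.

\begin{Prop}\label{prop:cd}
Every pseudo-injective functor $F$ has $\liminv^nF=0$ for $n>d+1$. For each integer $n$ with $1\leq n\leq d$, some pseudo-injective functor $F$ has $\liminv^nF\neq0$.
\end{Prop}
\begin{proof}
Put $D=\P\setminus\P^\infty$ and $F'(x)=H^0(D\cap\dn x;F)$. Resolve $F|_D$ on the right by products of functors $M^{\up w}|_D$ with $w\in D$, and let $L^*(x)$ be the result of applying $H^0(D\cap\dn x;-)$ to this resolution. By the dual of \eqref{eq:rep}, $L^*$ consists of products of the functors $M^{\up w}$ on $\P$. By Lemma \ref{lem:fin}(2), it resolves $F'$, and $H^n(\P;F')=H^n(D;F)=0$ for $n\geq1$. The kernel $K$ and the cokernel $C$ of $F\to F'$ vanish outside $\P^\infty$. For $n>d+1$ we thus have $H^n(\P;K)=0$ and $H^n(\P;F/K)\cong H^{n-1}(\P;C)=0$. This proves the first assertion.

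For the second, let $M=C_{n-1}(|\P|;\Z)$, let $T(x)=\partial C_n(|\up x|;\Z)\subseteq M$, and put $F=\Phi_0+T$. This is pseudo-injective by Lemma \ref{lem:phi}, and $z(\sigma)=\partial\sigma$ is an $n$-cocycle of $F$. On $\P^\infty$ we have $F/\Phi_0=T$. So if $z$ were a coboundary, it would also be one in $C^*(\P^\infty;T)$.

On $\P^\infty$, the functors $R_k(x)=C_k(|\up x|;\Z)$ form a projective resolution of the constant functor $\Z$, and $C^*(\P^\infty;T)=\operatorname{Hom}(R_*,T)$. A cochain with coboundary $z$ is a retraction of $R_{n-1}$ onto $T=\partial R_n$. Then $R_{n-1}/T$ would be projective, and so $d<n$.
\end{proof}

\begin{Ex}
If $\P=\P^\infty$, no functor has a non-zero limit in degree $d+1$. On the other hand, let $\P$ consist of the telescope $0<1<\cdots$ placed below the face poset of a triangulated sphere $S^d$, with $d\geq1$. This face poset is $\P^\infty$, and it has cohomological dimension $d$. For $M=\Z$, the functor $\Phi=\prod_p\Z^{\up p}$ is acyclic. The quotient $\Phi/\Phi_0$ is zero on the telescope and constant on $\P^\infty$, with value $\prod_\NN\Z/\bigoplus_\NN\Z$. Hence $\liminv^{d+1}\Phi_0\neq0$.
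\end{Ex}

\section{Application: homotopy colimit}\label{s:grp}

Let $G:\P\to\Grp$. For a down-set $D$, write $G_D$ for the direct limit of $G|_D$, and $X_D$ for the pointed Bousfield--Kan homotopy colimit of $BG|_D$. The assignment $D\mapsto X_D$ preserves unions and intersections, and $X_{\dn j}\simeq BG(j)$. The space $X_D$ is connected, and $\pi_1X_D=G_D$ by van Kampen's theorem. So $X_\P\to B\limdir G$ is a weak equivalence exactly when $X_\P$ is aspherical.

We use Whitehead's theorem \cite{Wh} in the following form: a union of two connected aspherical subcomplexes is aspherical if their intersection is connected, aspherical and $\pi_1$-injective in both. For amalgams and their trees see \cite{Se}.

Counterexamples will come from the next lemma. As before, a diagram with $\im_G(j)=G(j)$ for all $j$ is pseudo-projective.

\begin{Lem}\label{lem:ab}
Suppose that $\limdir G$ and all values of $G$ are directed colimits of free groups. If $X_\P$ is aspherical, then the abelianization $G^{ab}:\P\to\Ab$ is acyclic.
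\end{Lem}
\begin{proof}
Such groups have no homology above degree $1$. So the Bousfield--Kan spectral sequence in reduced homology \cite[XII.5]{BK} gives $H_n(\P;G^{ab})=H_{n+1}(X_\P;\Z)=H_{n+1}(\limdir G;\Z)=0$ for $n\geq1$.
\end{proof}

\subsection{Pseudo-projective diagrams of groups}

\begin{Lem}\label{lem:ginj}
Let $G$ be pseudo-projective and let $D\subseteq W\cap\dn i$ be a down-set. Then $G_D\to G(i)$ is injective.
\end{Lem}
\begin{proof}
Otherwise, choose a finite $J\subseteq D$ and a word in $\ast_{j\in J}G(j)$ representing a non-trivial element of the kernel, with the largest rank in $J$ as small as possible. We may take $J$ to be an antichain. The word is then a product of conjugates of elements of $\ast_{j\in J}\im_G(j)$ that are trivial in $G(i)$. Each of these represents an element of the kernel that can be written in lower ranks. So each is trivial in $G_D$, a contradiction.
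\end{proof}

\begin{Thm}\label{thm:grp}
The space $X_\P$ is aspherical for every pseudo-projective $G:\P\to\Grp$ if and only if $\P$ satisfies {\rm(D)}.
\end{Thm}
\begin{proof}
Let $G$ be pseudo-projective.

\textbf{Step 1:} Call a down-set $E\subseteq W$ \emph{good} if, for every down-set $D\subseteq E$, the space $X_D$ is aspherical and $G_D\to G_E$ is injective. We show that $W$ is good. The empty set is good, and so is the union of a chain of good sets. Let $E$ be a maximal good set, and suppose that $E\neq W$. Choose $j$ minimal in $W\setminus E$, and put $B=\P_{<j}\subseteq E$.

For each down-set $D$ with $B\subseteq D\subseteq E$, the group $G_B$ embeds in $G_D$ because $E$ is good, and in $G(j)$ by Lemma \ref{lem:ginj}. By Whitehead's theorem $X_{D\cup\{j\}}=X_D\cup_{X_B}X_{\dn j}$ is aspherical. Its fundamental group $G_D*_{G_B}G(j)$ embeds in $G_E*_{G_B}G(j)=G_{E\cup\{j\}}$ by the normal form theorem, and so does $G_E$. Thus $E\cup\{j\}$ is good, a contradiction.

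\textbf{Step 2:} Assume (D). The components $N_\lambda$ of $N$ are directed. Put $I_\lambda=\dn N_\lambda$ and $W_\lambda=W\cap I_\lambda$, so that $I_\lambda=W_\lambda\cup N_\lambda$. The space $X_{I_\lambda}$ is the directed union of the $X_{\dn i}$ with $i\in N_\lambda$, so it is aspherical. The map $G_{W_\lambda}\to G_{I_\lambda}$ is the directed colimit of the maps $G_{W\cap\dn i}\to G(i)$, so it is injective by Lemma \ref{lem:ginj}. By Step 1, $X_{W_\lambda}$ is aspherical and $G_{W_\lambda}$ embeds in $G_W$.

Attach finitely many of the $X_{I_\lambda}$ to $X_W$ along the subspaces $X_{W_\lambda}$, one at a time. At each stage $G_W$ embeds in the fundamental group, and Whitehead's theorem shows that the space is aspherical. The space $X_\P$ is the directed union of these spaces, so it is aspherical.

\textbf{Step 3:} If (D) fails, take $x\in N$ and $y,z\geq x$ with $\up y\cap\up z=\emptyset$. Regard the radical functor $G=\Z_{U_x}/\Z_{\up y\cup\up z}$ as a diagram of groups. Its direct limit is trivial, since every generator is identified with the one at $x$, which dies at $y$. But $H_1(\P;G)=\Z$, so $X_\P$ is not aspherical by Lemma \ref{lem:ab}.
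\end{proof}

\begin{Ex}
On the pushout category $b\leftarrow a\rightarrow c$, a diagram is pseudo-projective exactly when both maps are injective, and we recover Whitehead's statement. On any DCC poset, Step 1 shows in addition that the limit cone of a pseudo-projective diagram is monic.
\end{Ex}

\subsection{Monic cones}
Suppose now that $G$ is a diagram of subgroups of a group $\pi$, with inclusions as maps. Define a monic functor $H:\P\to\Ab$ by
$$H(j)=\Ker\big(\Z[\pi]\to\Z[\pi/G(j)]\big).$$
This is the left ideal generated by the elements $a-1$ with $a\in G(j)$. It follows that $\im_H(j)$ is the kernel of $\Z[\pi]\to\Z[\pi/\im_G(j)]$.

\begin{Prop}\label{prop:H}
The functor $H$ is pseudo-projective if and only if $G$ is.
\end{Prop}
\begin{proof}
Fix a finite antichain $J\subseteq\dn i$, and let $K$ be the kernel of $\ast_{j\in J}G(j)\to G(i)\subseteq\pi$. Let $Y$ be the bipartite graph with vertex set $\pi\sqcup\coprod_{j\in J}\pi/G(j)$ and one edge from $g$ to $gG(j)$ for each $(g,j)\in\pi\times J$. The $1$-cycles of $Y$ are exactly the families $x_j\in H(j)$ with $\sum_j x_j=0$.

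Assume that $H$ is pseudo-projective. A path in $Y$ between vertices in $\pi$ consists of steps $g\to gG(j)\to ga$ with $a\in G(j)$. Recording the letters $a$ defines a homomorphism from $\pi_1(Y,1)$ onto $K$. The fundamental group of a graph is generated by conjugates of simple closed paths, so the words of such paths normally generate $K$. Let $(x_j)$ be the cycle of a simple closed path, and let $g\to gG(j)\to ga$ be one of its steps. The part of $x_j$ supported on $gG(j)$ is $g-ga$. Since $x_j\in\im_H(j)$, we get $a\in\im_G(j)$. So these words lie in $\ast_{j\in J}\im_G(j)$.

Conversely, assume that $G$ is pseudo-projective. Let $L\leq\pi$ be generated by the groups $\im_G(j)$ with $j\in J$. Let $\Gamma$ be the tree product obtained by amalgamating each $G(j)$ with $L$ along $\im_G(j)$. The surjection $\ast_{j\in J}G(j)\to\Gamma$ kills every element of $K\cap\ast_{j\in J}\im_G(j)$, and hence all of $K$. So $\Gamma\to\pi$ is injective. Therefore the graph with vertex set $\pi/L\sqcup\coprod_j\pi/G(j)$ and edge set $\coprod_j\pi/\im_G(j)$ is a disjoint union of copies of the Bass--Serre tree of $\Gamma$. A cycle $(x_j)$ of $Y$ maps to a cycle of this forest, which must be zero. This says that $x_j\in\im_H(j)$ for all $j\in J$.
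\end{proof}

\begin{Thm}\label{thm:grpmon}
The space $X_\P$ is aspherical for every pseudo-projective $G:\P\to\Grp$ with monic limit cone if and only if $\P$ satisfies {\rm(M)}.
\end{Thm}
\begin{proof}
We use \cite[Theorem 2 and Section 7.1]{D1}: over a contractible poset, if the cone to $\pi=\limdir G$ is monic, then the homotopy fiber of $\hocolim BG\to B\pi$ is simply connected, and its $n$-th homology group is $\limdir_{n-1}H$ for $n\geq2$.

Assume (M). By Proposition \ref{prop:H} and Theorem \ref{thm:mon}, the functor $H$ is acyclic. Adjoin to $\P$ a least element carrying the trivial group. This changes neither $\pi$, nor $X_\P$, nor the higher limits of $H$. The enlarged poset is contractible, so its unpointed homotopy colimit is equivalent to $X_\P$. By the quoted result, the fiber of $X_\P\to B\pi$ is weakly contractible.

For the converse we lift the functors of Section \ref{ss:mon} to groups. With the notation used there, order each set $J^\alpha_n$ linearly so that the maps $\varphi$ are monotone. Repeat the construction of $A_\alpha$, $T_\alpha$ and $T$ in $\Grp$, with free products in place of direct sums and ordered products in place of sums of generators. This gives diagrams $G_\alpha$ and $G$ with abelianizations $T_\alpha$ and $T$. Each generator at an object is a product of generators coming from strictly smaller objects, so these diagrams are pseudo-projective.

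Suppose that $U$ is connected. Then $\limdir G$ is the colimit over $n$ of the groups
$$\Pi_n=\Big\langle\,u,\ e^\alpha_j\ (j\in J_n^\alpha)\ \Big|\ u=\prod_{j\in J_n^\alpha}e_j^\alpha\ \text{ for each }\alpha\,\Big\rangle.$$
Likewise, $G(p)$ is the colimit of groups $\Pi_n(p)$. These have as generators the $e_j^\alpha$ with $j\leq p$, together with $u$ if $p\in U$, and as relations those with $J_n^\alpha\subseteq\dn p$. For each $\alpha$, use its relation to eliminate one generator $e^\alpha_j$, choosing $j\not\leq p$ whenever possible. This exhibits $\Pi_n$ as a free group and $\Pi_n(p)$ as a free factor of it. So the limit cone of $G$ is monic, and $G$ satisfies the first hypothesis of Lemma \ref{lem:ab}. The same holds for $G_\alpha$ with no connectedness assumption: use a single $\alpha$ and set $u=1$.

Now assume that $X_\P$ is aspherical for all pseudo-projective diagrams with monic limit cone. Each $T_\alpha$ is acyclic by Lemma \ref{lem:ab}, so non-empty roofs are connected by Lemma \ref{lem:test}. The components of a union of roofs are then unions of roofs, and it remains to treat a connected union $U$. For it, $T$ is acyclic by Lemma \ref{lem:ab}, and Lemma \ref{lem:test} gives $H_n(|U|;\Z)=0$ for $n\geq1$.
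\end{proof}

\end{document}
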